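\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[Random hydrodynamics of the porous medium model]{Random hydrodynamics of the unperturbed porous medium model with slow reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Porous medium model, Hydrodynamic limit, Blocked configurations, Reflected Brownian motion.}

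\begin{document}
\begin{abstract}
We determine the hydrodynamic behavior of the porous medium model with reservoirs of strength $n^{-\theta}$ when no exclusion jumps are added to remove the blocked configurations. For $\theta<2$ and a profile with full support, every associated sequence of initial measures leads to the porous medium equation with Dirichlet, Robin or Neumann boundary conditions. If blocked islands of particles are surrounded by empty space, the limit is random. Each island stays still until it is hit by a Brownian motion reflected on the free boundary of the solution, and it follows the equation from then on. Among profiles supported on finitely many intervals, this characterizes those for which the usual hydrodynamic limit holds from all initial measures.
\end{abstract}
\maketitle

\section{Introduction}

A hydrodynamic limit is normally a law of large numbers: the empirical density of a particle system converges to the solution of a partial differential equation, which depends on the initial measure only through its profile. Kinetic constraints put both features in doubt. In the porous medium model (PMM) of Gon\c calves, Landim and Toninelli \cite{GLT}, the sites $x$ and $x+1$ exchange their contents at rate $\eta(x-1)+\eta(x+2)$. Two particles at distance at most two, which we call a \emph{pair}, can travel anywhere, while a region without pairs does not move at all.

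Bonorino, de Paula, Gon\c calves and Neumann \cite{BPGN} coupled this dynamics to reservoirs of strength $n^{-\theta}$ and added symmetric simple exclusion jumps at rate $n^{a-2}$, $1<a<2$. They obtained the porous medium equation (PME) $\partial_t\rho=\Delta\rho^2$, with Dirichlet, Robin or Neumann conditions for $\theta<1$, $\theta=1$ or $\theta>1$. The added jumps supply the pairs needed in their replacement lemmas. They left open the hydrodynamic limit of the model without those jumps.

For the unperturbed model on the torus, \cite{GLT} treats smooth profiles bounded away from $0$ and $1$, and initial measures close in entropy to product measures. An extension to vanishing profiles was proposed in \cite{BCSS}, whose current version reports a missing step. Blondel \cite{Bl} proved that the stationary measures on $\mathbb Z$ are mixtures of blocked and Bernoulli measures. In the facilitated exclusion process, active and frozen phases are separated by a deterministic Stefan front \cite{BES}.

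In this article we answer the question of \cite{BPGN} for profiles whose support has finitely many components, called \emph{islands}. A single pair on each island is enough to recover the theorem of \cite{BPGN}, for every $\theta\ge0$ (Theorem \ref{t:det}). For $\theta<2$ the reservoirs provide that pair to the islands touching them. Our main result, Theorem \ref{t:rand}, concerns islands without a pair. The leading pair of the moving phase runs ahead of the free boundary of the PME as a reflected Brownian motion. It carries no macroscopic mass, but when it touches a blocked island, the whole island melts at once. The hydrodynamic limit is therefore a random process, and we identify its law.

The entropy method \cite{GPV} does not see a single pair, so three further ingredients are needed.
\begin{itemize}
\item We construct a coordinate for the leading pair which is harmonic while at most three particles interact, and whose backward drift is always bounded by the Dirichlet form (Lemma \ref{l:front}).
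\item We deduce that an island melts as soon as it is touched and never freezes again (Proposition \ref{p:wake}).
\item We prove that very few particles run ahead of the free boundary, so that the leading pair has no drift there (Proposition \ref{p:vac}).
\end{itemize}
Several tools are borrowed. Transporting particles with a mobile cluster comes from \cite{BT,GLT} and is also used in \cite{BPGN}. Lemma \ref{l:loc} adapts the local entropy method of Holley and Stroock \cite{HS} and Fritz \cite{Fr} to stopping times. The iteration in Proposition \ref{p:vac} is in the manner of De Giorgi.

We do not treat supports with infinitely many components, blocked islands when $\theta\ge2$, or the rates associated with higher powers of $\rho$.

Section \ref{s:res} contains the statements. Sections \ref{s:tight} and \ref{s:char} construct and describe the limit points, using estimates proved later. The replacement lemmas are in Section \ref{s:repl}, the melting of an island is in Section \ref{s:wake}, and the energy estimates are in Section \ref{s:en}. The law of the limit is identified in Section \ref{s:uniq}.

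\section{Statement of results}\label{s:res}

\subsection{The model}
Fix $\alpha,\beta\in(0,1)$, $m>0$, $\theta\ge0$ and $T>0$. Let $\Sigma_n=\{1,\dots,n-1\}$, and put $\eta(0)=\alpha$, $\eta(n)=\beta$ and $c_x(\eta)=\eta(x-1)+\eta(x+2)$. The process $\eta_t$ on $\{0,1\}^{\Sigma_n}$ has generator
\begin{align*}
L_nf(\eta)={}&\sum_{x=1}^{n-2}c_x(\eta)\,[f(\eta^{x,x+1})-f(\eta)]\\
&+\frac m{n^\theta}\sum_{(x,b)\in\{(1,\alpha),(n-1,\beta)\}}\big\{b(1-\eta(x))+(1-b)\eta(x)\big\}[f(\eta^x)-f(\eta)].
\end{align*}
Here $\eta^{x,y}$ is obtained by exchanging two coordinates and $\eta^x$ by flipping one. This is the generator of \cite{BPGN} with the exclusion term deleted. Away from the ends, the dynamics performs the moves $110\leftrightarrow101\leftrightarrow011$ at rate one in each window of three sites. In particular, pairs appear and disappear there only next to other pairs.

A word of zeros and ones is \emph{blocked} if it contains no pair. For an interval $\Lambda\subset\Sigma_n$, let $N_\Lambda$, $P_\Lambda$ and $A_\Lambda$ count the particles, the pairs and the patterns $11$ in $\Lambda$. Put $\bar\eta_\Lambda=N_\Lambda/|\Lambda|$ and $a_\Lambda=A_\Lambda/|\Lambda|$. For $J\subset[0,1]$ write $nJ=\{x\in\Sigma_n:x/n\in J\}$. Integer parts are omitted. The constants $c,C>0$ do not depend on $n$ or $\ve$, and $o(\cdot)$, $O(\cdot)$ refer to $n\to\infty$ with everything else fixed.

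\subsection{Hydrodynamic equations}
Let $\kappa=m$ if $\theta=1$ and $\kappa=0$ otherwise.

\begin{definition}\label{d:weak}
A function $\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution of the PME starting from $g$ if $\rho^2\in L^2(0,T;H^1)$ and, for all $t$,
\[
\<\rho_t,G\>=\<g,G\>-\int_0^t\<\partial_u\rho_s^2,G'\>\,ds+\kappa\int_0^t\big\{G(0)(\alpha-\rho_s(0))+G(1)(\beta-\rho_s(1))\big\}\,ds .
\]
For $\theta\ge1$ this is required for all $G\in H^1$. For $\theta<1$ it is required for $G\in H^1_0$, together with $\rho_t(0)=\alpha$ and $\rho_t(1)=\beta$ for almost every $t$.
\end{definition}

Weak solutions are unique by \cite[Section 7]{BPGN}. The identity extends to time dependent test functions by approximation, and that proof uses the Dirichlet condition only for almost every time.

\subsection{Hydrodynamic limit}
Let $\pi^n_t=n^{-1}\sum_x\eta_{tn^2}(x)\delta_{x/n}$. The initial measures $\mu_n$ are \emph{associated} with a measurable $g:[0,1]\to[0,1]$ if $\pi_0^n\to g(u)du$ in probability. We always assume that $\{0,1\}\cup\supp(g\,du)$ has finitely many components $K_j=[l_j,r_j]$, $0\le j\le p$, numbered from the left. These are the \emph{islands}, and the open intervals between them are the \emph{gaps}. The islands $K_0$ and $K_p$ may be single points.

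\begin{definition}
An island $K$ is \emph{awake} if, for every $\ve>0$, the $\mu_n$-probability of finding a pair within distance $\ve n$ of $nK$ tends to one. For $\theta<2$, the islands $K_0$ and $K_p$ are also declared awake. An island $K_j$ with $0<j<p$ is \emph{asleep} if that probability tends to zero for some $\ve>0$.
\end{definition}

For $\theta<2$ and deterministic initial configurations, every island is awake or asleep along a subsequence.

\begin{theorem}\label{t:det}
Let $\theta\ge0$ and let $\mu_n$ be associated with $g$. Suppose that every island of positive length is awake. Then, for all $t\le T$, $\pi^n_t\to\rho_t(u)du$ in probability, where $\rho$ is the weak solution starting from $g$.
\end{theorem}

We now define the limit when $\theta<2$ and some islands are asleep. It has the form
\begin{equation}\label{e:dec}
\rho_t=v_t+\sum_{j:\,T_j>t}g\,\one_{K_j},
\end{equation}
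where $T_j$ is the waking time of $K_j$, and $T_j=0$ for the awake islands. Attach an independent Brownian motion of variance $t/2$ to each side of each sleeping island. The rules are as follows.
\begin{enumerate}
\item Initially $v$ is the restriction of $g$ to the awake islands. Between waking times, $v$ is a weak solution of the PME. At time $T_j$ it increases by $g\one_{K_j}$.
\item For $T_{j-1}\le t<T_j$, let $\zeta_t$ be the largest point of $\{0\}\cup\supp v_t$ to the left of $K_j$, and let $B$ be the Brownian motion attached to the left side of $K_j$. The \emph{left scout} of $K_j$ is the reflection of $B$ on $\zeta$:
\begin{equation}\label{e:scout}
Y_t=B_{t-T_{j-1}}+\max_{T_{j-1}\le s\le t}\big(\zeta_s-B_{s-T_{j-1}}\big).
\end{equation}
The right scout is defined symmetrically for $T_{j+1}\le t<T_j$.
\item $T_j$ is the first time at which a scout reaches $K_j$.
\end{enumerate}
The free boundary $\zeta$ is continuous and nondecreasing, by Theorem \ref{t:det} and Lemma \ref{l:supp}. By induction on the successive waking times, the rules determine $\rho$ as a function of the Brownian motions.

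\begin{theorem}\label{t:rand}
Let $0\le\theta<2$ and let $\mu_n$ be associated with $g$. Suppose that each island is awake or asleep, and that $\mu_n(N_{nJ}=0)\to1$ for every compact interval $J$ contained in a gap. Then $(\pi^n_t)_{t\le T}$ converges in law, in the Skorokhod topology, to the process $(\rho_t(u)du)_{t\le T}$ defined above. This process is not deterministic if some island is asleep.
\end{theorem}

\begin{corollary}\label{c:iff}
Let $0\le\theta<2$. The conclusion of Theorem \ref{t:det} holds for every sequence associated with $g$ if and only if $\operatorname{ess\,sup}_{K_j}g>1/3$ for all $0<j<p$. In particular, it holds whenever $g$ has full support.
\end{corollary}

\begin{remark}
The range $\theta<2$ in Corollary \ref{c:iff} is optimal. Take a nonconstant profile $0<g\le1/3$ and a blocked configuration whose two outermost sites on each side are empty. For $\theta\ge2$, nothing happens up to time $Tn^2$ with probability at least $e^{-2mT}$.
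\end{remark}

\section{Tightness}\label{s:tight}

For $2\le x\le n-2$ we have
\begin{equation}\label{e:grad}
L_n\eta(x)=h_{x+1}+h_{x-1}-2h_x,\qquad h_x=\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x+1).
\end{equation}
Let $G$ be of class $C^2$ and constant near each endpoint, with $G(0)=G(1)=0$ if $\theta<1$. By \eqref{e:grad}, $\<\pi^n_t,G\>$ has bounded drift and a martingale part of variance $O(1/n)$. As in \cite[Chapter 4]{KL}, $\pi^n$ is tight, and its limit points are continuous trajectories $\rho_t(u)du$ with $0\le\rho\le1$.

We take joint weak limits with two other quantities. The measures $dt\,n^{-1}\sum_x\eta_{tn^2}(x)\eta_{tn^2}(x+1)\delta_{x/n}$ converge to a measure that we write as $v_t(u)^2\,dt\,du$, with $v\ge0$. The functions $\eta_{tn^2}(1)$ and $\eta_{tn^2}(n-1)$ converge to $e_0(t)$ and $e_1(t)$. Throughout, we pass to subsequences, include further tight variables, and use Skorokhod's representation without comment.

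By Lemma \ref{l:basic}(a), the products $\eta(x-1)\eta(x+1)$ also have limiting density $v^2$. So the pairs have density $2v^2$, and
\begin{equation}\label{e:lim}
\<\rho_t,G\>=\<g,G\>+\int_0^t\<v_s^2,G''\>\,ds+\kappa\int_0^t\{G(0)(\alpha-e_0)+G(1)(\beta-e_1)\}\,ds .
\end{equation}
Since $(a_\Lambda-\bar\eta_\Lambda^2)_+^3\le a_\Lambda(a_\Lambda-\bar\eta_\Lambda^2)^2$, Lemma \ref{l:basic}(b) gives $v\le\rho$. Thus $w(t,u)=\int_0^tv_s(u)^2ds$ satisfies
\begin{equation}\label{e:w}
\partial_u^2w=\rho_t-g,\qquad 0\le\partial_tw\le\rho^2 .
\end{equation}

\section{Characterization of limit points}\label{s:char}

\begin{lemma}\label{l:supp}
Let $S_t=\{0,1\}\cup\supp\rho_t$. Every limit point has the following properties.
\begin{enumerate}
\item[(a)] $S_t$ is nondecreasing. If $J$ is an interval with $\int_Jg>0$, then $\inf_{t\le T}\int_J\rho_t$ is bounded below by a positive deterministic constant.
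\item[(b)] $w(t,\cdot)$ vanishes off $S_t$ and is convex on each gap. The part of a gap outside $S_t$ is an interval or is empty.
\item[(c)] For $s<t$, $S_t$ lies within distance $\sqrt{12(t-s)}$ of $S_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be one arch of $\sin^3$, rescaled to a compact subinterval of $(0,1)$. Then $G''\ge-CG$, so $\frac d{dt}\<\rho_t,G\>\ge-C\<\rho_t,G\>$. This gives (a).

By (a) and \eqref{e:w}, $w(t,\cdot)=0$ off $S_t$. On a gap, $\partial_u^2w=\rho_t\ge0$. So the complement of $S_t$ in the gap is the interior of the zero set of a nonnegative convex function. This gives (b).

For (c), take $s=0$ and let $[u_0-b,u_0+b]$ be disjoint from $S_0$. On this interval, for $t<t_1=b^2/12$, put $\bar w=(u-u_0)^4/(144(t_1-t))$ and $y=w-\bar w$. Then $y\le0$ on the parabolic boundary. Since $\partial_t\bar w=(\partial_u^2\bar w)^2$ and $\partial_tw\le(\partial_u^2w)^2$, we have $\partial_ty\le0$ almost everywhere on $\{\partial_u^2y\le0\}$.

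We use the contact set argument of \cite{Tso}. Let $M(t,q)=\max_u\{y(t,u)-q(u-u_0)\}$, which is locally Lipschitz in $t$. If $M>|q|b$, a maximizer is interior and satisfies $\partial_uy=q$. The Lipschitz map $\partial_uy(t,\cdot)$ sends null sets to null sets. Hence, for almost every such $(t,q)$, the derivatives of $y$ exist at the maximizer and $\partial_tM=\partial_ty\le0$. So $M\le|q|b$. Letting $q\to0$ gives $w(t,u_0)=0$ for $t<t_1$, and (c) follows.
\end{proof}

In the setting of Theorem \ref{t:det}, put $T_j^n=T_j=0$ for all $j$. In the setting of Theorem \ref{t:rand}, do so for the awake islands. For a sleeping island, let $T_j^n(\ve)$ be the first macroscopic time at which a pair is within distance $\ve n$ of $nK_j$, truncated at $T$. Let $T_j$ be its limit as $n\to\infty$ and then $\ve\downarrow0$. Choose $\ve_n\to0$ slowly enough that $n\ve_n\to\infty$ and $T_j^n:=T_j^n(\ve_n)\to T_j$.

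\begin{proposition}\label{p:bulk}
With these definitions, \eqref{e:dec} holds for almost every $t$. For every interval $J$, we have $a_{nJ}(\eta_{tn^2})\to|J|^{-1}\int_Jv_t^2$ in $L^1(dt\otimes\PP)$. Moreover, the set of times at which $J$ lies in the interior of $\supp v_t$ but $nJ$ contains no pair has measure tending to zero in probability.
\end{proposition}

\begin{proof}
If $t<T_j$, then $w(t,\cdot)=0$ and $\rho_t=g$ near $K_j$. Any other component of $S_t$ of positive length contains an island $K_j$ with $T_j\le t$. For $\theta\ge2$ this island can be chosen of positive length. Indeed, in that case \eqref{e:lim} conserves the mass and gives $\partial_uw(t,0)=0$. So $w(t,\cdot)$ is nondecreasing on a gap adjacent to $0$, and no separate component can grow from $\{0\}$. The same holds at $1$.

Proposition \ref{p:wake} is valid for all deterministic initial configurations, and $S_t$ has finitely many components. By the strong Markov property, we may apply that proposition at stopping times, on the event that its hypotheses hold in the limit.

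If $K_j$ has positive length, apply it first at $T_j^n$. For rational $q>T_j$, the first time after $q$ at which $nK_j$ contains a pair then tends to $q$. Apply it again at that time. If $K_j$ is an endpoint and $\theta<2$, apply it directly at $q$. In both cases, every interval $J$ in the component of $S_q$ containing $K_j$ has a pair at all times of $[q,T]$, except for a set of vanishing measure.

On each such rectangle $[q,T]\times J$, Lemma \ref{l:repl} gives $v=\rho$ and the strong convergence of the pair densities. By Lemma \ref{l:supp}, countably many rectangles cover almost all of the components under consideration. Outside these components $v=0$, so weak convergence there implies strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
By Proposition \ref{p:H1}, $v\in L^2(0,T;H^1)$. We may therefore integrate by parts in \eqref{e:lim} and extend it by density to the test functions of Definition \ref{d:weak}. Proposition \ref{p:bc} identifies the boundary terms. So, in the setting of either theorem, \emph{$v$ obeys rule (1)}. When all $T_j$ vanish, $\rho=v$ is the unique weak solution.
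\end{proof}

\section{Replacement lemmas}\label{s:repl}

The first four subsections do not use Sections \ref{s:tight} and \ref{s:char}.

\subsection{Dirichlet forms}
An \emph{occupation measure} is a measure
\[
\mu(\eta)=\E\int_0^\tau\one\{\eta_t=\eta\}\,dt,
\]
where the initial law is arbitrary and $\tau\le Tn^2$ is a stopping time. Its mass is $|\mu|=\E\tau$, and Dynkin's formula reads $\mu(L_nf)=\E f(\eta_\tau)-\E f(\eta_0)$. We write $\mu(f;E)=\mu(f\one_E)$. For any finite measure $\mu$, define
\begin{align*}
D(\mu)&=\sum_{x,\eta}c_x(\eta)\big(\sqrt{\mu(\eta^{x,x+1})}-\sqrt{\mu(\eta)}\big)^2,\\
D^\partial(\mu)&=\sum_{\eta(1)=0}\big(\sqrt{\alpha\mu(\eta)}-\sqrt{(1-\alpha)\mu(\eta^1)}\big)^2 .
\end{align*}
Let $D_\Lambda$ and $D^\partial_\Lambda$ be the same forms for the marginal on an interval $\Lambda$, using the bonds inside $\Lambda$ and regarding $\Sigma_n\setminus\Lambda$ as empty. By convexity, $D_\Lambda$ is monotone and superadditive in $\Lambda$, and $D_\Lambda^\partial\le D^\partial$.

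\begin{lemma}\label{l:glob}
Every occupation measure satisfies $D(\mu)+n^{-\theta}D^\partial(\mu)\le Cn$.
\end{lemma}

\begin{proof}
Let $\nu$ be the product measure whose density is linear, equal to $\alpha$ at $1$ and to $\beta$ at $n-1$. Put $\tilde\mu=\mu+\nu/n$ and $f=\tilde\mu/\nu$. Then $|\log f|\le Cn$, so $-\tilde\mu(L_n\log f)\le Cn$.

Use $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, and note that a jump changes $\log\nu$ by $O(1/n)$. A bond whose term in $D(\tilde\mu)$ is $d$ then contributes at least $2d-Cn^{-1}\sqrt{d|\tilde\mu|}\ge d-C$. The flips are reversible for $\nu$ and contribute at least $cn^{-\theta}D^\partial(\tilde\mu)$. Finally, $|\sqrt{\tilde\mu}-\sqrt\mu|\le\sqrt{\nu/n}$ gives $D(\mu)\le2D(\tilde\mu)+C$, and likewise for $D^\partial$.
\end{proof}

\begin{lemma}\label{l:loc}
Let $\Lambda$ be an interval and $\Lambda_i$ its $(2i+2)$-neighborhood in $\Sigma_n$. Let $k\ge\log n$, and suppose that $\Lambda_{k+2}$ contains neither $1$ nor $n-1$. Let $\nu$ be the Bernoulli measure of density $\lambda$, and let $1/n\le\delta\le\min(\lambda,1-\lambda)$. Put $H=\log n-\E\log\nu(\eta_0|_{\Lambda_k})$. Then every occupation measure satisfies
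\[
D_\Lambda(\mu)\le CH+Ck^{-2}\log^2(1/\delta)\;\mu\big(P_{\Lambda_{k+1}}+1+k\delta^2\big).
\]
If instead $1\in\Lambda$, $n-1\notin\Lambda_{k+2}$ and $\lambda=\alpha$, the same bound holds for $n^{-\theta}D^\partial_\Lambda(\mu)$.
\end{lemma}

\begin{proof}
Let $f_i$ be the $\nu$-density of the marginal of $\tilde\mu=\mu+\nu/n$ on $\Lambda_i$. Since $\nu(L_n\log f_i)=0$ and $f_i\ge1/n$, Dynkin's formula gives $-\tilde\mu(L_n\log f_i)\le CH$ for $i\le k$.

Let $E_i\ge0$ be the contribution of the transitions whose sites and rates involve only $\Lambda_i$. A bond $b$ of this kind contributes $\frac12\nu(c_b(f_i-f_i^b)\log(f_i/f_i^b))$, where $f^b(\eta)=f(\eta^b)$. At most four other bonds contribute, and they all appear in $E_{i+1}$. By convexity, their terms $e_b$ in $E_{i+1}$ add up to at most $E_{i+1}-E_i$. The contribution of such a bond is at least
\begin{equation}\label{e:flux}
-\nu\big(c_b(f_{i+1}-f_{i+1}^b)_+\log_+(f_i^b/f_i)\big)\ge-C\sqrt{e_b}\;\tilde\mu\big(c_b\log_+^2(f_i^b/f_i);\eta^b\ne\eta\big)^{1/2}.
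\end{equation}
We have $f_{i+1}\le\delta^{-4}f_i$, and hence $\tilde\mu(f_i^b/f_i)\le\delta^{-4}|\tilde\mu|$. Also $\log_+^2y\le C\log^2(1/\delta)+C\delta^6y$. Therefore
\[
E_i\le CH+\sqrt{(E_{i+1}-E_i)V_i},\qquad\text{where}\quad\sum_{i<k}V_i\le C\log^2(1/\delta)\,\tilde\mu(P_{\Lambda_{k+1}}+k\delta^2).
\]
The left side of \eqref{e:flux} also gives the crude bound $E_k\le CH+C\log(1/\delta)|\tilde\mu|$.

Multiply by $\gamma_i=1-i/k$, sum over $i<k$, and use Young's inequality:
\[
\sum_{i<k}\gamma_iE_i\le CkH+\frac k6\sum_{i<k}\gamma_i^2(E_{i+1}-E_i)+\frac Ck\sum_{i<k}V_i .
\]
After summation by parts, the middle term is at most $\frac12\sum\gamma_iE_i+E_k/(6k)$. Since $\sum\gamma_iE_i\ge kE_0/2$, this bounds $E_0$. Conclude as in Lemma \ref{l:glob}.
\end{proof}

\subsection{Moving particles with a pair}
Consider the marginal of $\mu$ on an interval $\Lambda$. For a word $\xi$ of length $|\Lambda|-2$, let $F_x(\xi)$ be the square root of the measure of the configuration obtained by inserting $11$ into $\xi$ at the sites $x,x+1$. Put $F^{y,z}(\xi)=F(\xi^{y,z})$, and let $\|\cdot\|$ be the $\ell^2$ norm in $\xi$.

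The sequences
\[
110\to101\to011,\qquad 0111\to1011\to1101\to1110
\]
show that a bounded number of jumps can shift the inserted pair, or exchange the two letters adjacent to it. In particular,
\begin{equation}\label{e:M0}
\sum_x\|F_{x+1}-F_x\|^2\le CD_\Lambda(\mu).
\end{equation}
Suppose that $x,x',y,z$ lie in an interval of length $k$. The pair can carry one letter from $y$ to $z$, carry the other one back, and then go to $x'$. This takes $O(k)$ steps. Each step acts bijectively on $\xi$, and each location is used a bounded number of times. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:M1}
\|F_x-F_{x'}^{y,z}\|^2\le CkD_\Lambda(\mu).
\end{equation}
If $z\ne y+1$, the letter $\xi(y+1)$ stays within distance four of $y$ along this path. So, if $\mu$ is carried by $\{N_\Lambda\le N\}$, then
\begin{equation}\label{e:M2}
\sum_y\big\|\xi(y+1)\,(F_x-F_{x'}^{y,z})\big\|^2\le CNkD_\Lambda(\mu),
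\end{equation}
where $x,x',z$ may depend on $y$. Indeed, a given jump is used for at most $CN$ values of $y$.

From now on $\ell=n^{1/5}$. The \emph{block} of $z$ is $[z-\ell/2,z+\ell/2]$. It is \emph{dense} if its number of particles $N$ is at least $\ell^{3/4}$. A site $z\in[12\ell,n-12\ell]$ is \emph{exceptional} if there is a pair within distance $10\ell$ of $z$, and its block is dense but contains fewer than $N^2/(8\ell)$ patterns $11$.

\begin{lemma}\label{l:basic}
Uniformly over occupation measures and intervals $\Lambda$ of length $\ve n$:
\begin{enumerate}
\item[(a)] $\mu(Z^2)=o(n^2)$, where $Z=n^{-1}\sum_{x\in\Lambda,\,x\le n-3}\eta(x)\{\eta(x+1)-\eta(x+2)\}$;
\item[(b)] $\mu\big(a_\Lambda(a_\Lambda-\bar\eta_\Lambda^2)^2\big)\le C\sqrt\ve\,n^2+o(n^2)$;
\item[(c)] $\sum_z\mu(z\text{ is exceptional})\le Cn\ell^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $x$-th summand of $Z$ changes sign under the allowed exchange of $x+1$ and $x+2$, which changes $Z$ by $O(1/n)$. Hence $\mu(Z^2)\le C\sqrt{|\mu|D(\mu)/n}+C|\mu|/n$.

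(b) Write the first factor $a_\Lambda$ as an average over the position $x$ of an inserted pair. Up to $O(1/|\Lambda|)$, each of $a_\Lambda^2$, $a_\Lambda\bar\eta_\Lambda^2$ and $\bar\eta_\Lambda^4$ is an average of products of four distinct letters of $\xi$. By \eqref{e:M1}, the sums of two such products against $F_x^2$ differ by at most $C\sqrt{\ve nD(\mu)|\mu|}$. Expand the square and use Lemma \ref{l:glob}.

(c) The spectral gap of the Bernoulli--Laplace model \cite{DS} says that the symmetrization $\bar F$ of a function $F$ of $k$ binary variables satisfies $\|F-\bar F\|^2\le Ck^{-1}\sum_{y,y'}\|F^{y,y'}-F\|^2$. Let $\Lambda$ be the $11\ell$-neighborhood of $z$, and symmetrize over the block. Then \eqref{e:M1} gives $\|F_x-\bar F_x\|^2\le C\ell^2D_\Lambda(\mu)$.

For $N\ge\ell^{3/4}-C$ uniformly placed particles, the probability of at most $N^2/(8\ell)+C$ patterns $11$ is at most $Ce^{-c\sqrt\ell}$. To see this, apply Chernoff's bound to disjoint couples of sites under the Bernoulli measure of the same density. Conditioning on $N$ costs a factor $O(\ell)$. Since one jump turns $101$ into $110$, summing over $x$ gives
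\[
\mu(z\text{ is exceptional})\le C\ell e^{-c\sqrt\ell}|\mu|+C\ell^3D_\Lambda(\mu).
\]
Now sum over $z$.
\end{proof}

\subsection{The leading pair}
Fix a site $z$. Let $X_z$ be the largest site belonging to a pair contained in $[1,z]$, with $X_z=0$ if there is none.

In the restriction of $\eta$ to $[3,z]$, a \emph{cluster} is a maximal group of at least two particles whose consecutive distances are at most two. Let $\Phi$ be the average of $x+2N_{(x,z]}$ over the positions $x$ of the last three particles of the last cluster, or over both particles if it has only two. If there is no cluster, let $\Phi=2N_{[3,z]}$. Define $R_z=z-\Phi$. Blocked words have density at most $1/3$, so
\begin{equation}\label{e:R}
R_z=z-X_z-2N_{(X_z,z]}+O(1),\qquad\tfrac13(z-X_z)-C\le R_z\le z-X_z+C .
\end{equation}
Let $\bar R_z$ be the mirror image of this quantity, based at $z-2$. Every pair is then seen from at least one side.

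Let $\OO_z$ be the event that no pair is within distance $200$ of $z$. On $\OO_z$ the increments of $R_z$ are bounded. They come only from jumps \emph{near $X_z$}, meaning that $X_z>0$ and the bond is within distance $50$ of $X_z$. Flips, and jumps across $\{1,2\}$, do not change $R_z$.

A configuration with $X_z>0$ is \emph{irregular} if $X_z\le30$ or at least four particles are within distance $20$ of $X_z$. Otherwise it is \emph{regular}. Let $\I_z$ be the set of irregular configurations.

Among at most three particles, the jumps to the right are of two types.
\begin{itemize}
\item[(A)] The right particle of a cluster $11$, the left particle of a cluster $101$, or the middle particle of a cluster $10101$ jumps. The rate is $1$, and $\Phi$ increases by $1/2$. For example, the positions $(0,1,4)$, $(0,2,4)$, $(0,3,4)$ give $\Phi=\frac72,4,\frac92$, up to translation.
\item[(B)] The shape of the cluster changes by $10101\to1101$, $1011\to10101$, $1011\to111$ or $111\to1101$, each at rate $1$, or by $1101\to1011$ at rate $2$. Here $\Phi$ increases by $1/3$.
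\end{itemize}
The jumps to the left are the reverses of these. For each shape and each type, the incoming and outgoing rates agree. Hence, on $\OO_z$,
\begin{equation}\label{e:harm}
|L_nR_z|\le C\one_{\I_z}.
\end{equation}
On $\OO_z$ the function $\Gamma_z=L_nR_z^2-2R_zL_nR_z$ is bounded, and it is at least $c$ on regular configurations. It equals $1/2$ on regular configurations with only two particles within distance $20$ of $X_z$.

\begin{lemma}\label{l:front}
Let $\mu$ be any finite measure carried by $\OO_z$, and let $D^z(\mu)$ be the part of $D(\mu)$ coming from jumps near $X_z$. Then
\[
\mu(L_nR_z)+c\,\mu(\I_z)\le CD^z(\mu).
\]
\end{lemma}

\begin{proof}
Fix the configuration to the right of $z$. For a jump to the right $e=(\eta,\eta')$ of rate $c_e$, write $\mu[e]=\mu(\eta)-\mu(\eta')$. The rates are symmetric, so
\[
\mu(L_n\Phi)=\sum_ec_e\,(\Phi(\eta')-\Phi(\eta))\,\mu[e].
\]
We compare this with two telescoping sums.

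Let $\Sigma_1$ be the sum of $\mu[e]$ over the jumps $U110V\to U101V$ and $U101V\to U011V$, where $U$ is any word and $V$ is blocked. With $s$ denoting a letter,
\begin{equation}\label{e:tele}
\Sigma_1=\sum_{sV\text{ blocked}}\{\mu(U11sV)-\mu(Us11V)\}=\sum_{V\text{ blocked}}\mu(11V)+\sum_{\substack{V\text{ blocked}\\1V\text{ not blocked}}}\mu(U111V).
\end{equation}
Take an irregular configuration, and use its pair to pack to the left all the particles of $[X_z-20,X_z+20]$, or of $[1,X_z+20]$ if $X_z\le30$. This takes a bounded number of jumps near the leading pair. The resulting configuration appears on the right side of \eqref{e:tele}. Hence
\begin{equation}\label{e:src}
\mu(\I_z)\le C\Sigma_1+CD^z(\mu).
\end{equation}

Next, let $\mathcal C$ be the set of configurations whose last cluster is $11$, $101$ or $10101$. As long as this cluster is not next to $z$, the jump of type (A) maps $\mathcal C$ into itself. This map is injective, because the shape of the new last cluster tells which particle has moved. Therefore the sum $\Sigma_2$ of $\mu[e]$ over these jumps is nonnegative.

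Consider a jump to the right with a regular endpoint. If it involves the last cluster, it is counted $c_e$ times in $\Sigma_1$. It is counted once in $\Sigma_2$ if it has type (A), and not at all otherwise. So it has the same coefficient in $\mu(L_n\Phi)$ and in $\frac13\Sigma_1+\frac16\Sigma_2$. If it does not involve the last cluster, both coefficients vanish. Only jumps near $X_z$ with two irregular endpoints remain. Thus
\[
\mu(L_n\Phi)\ge\tfrac13\Sigma_1+\tfrac16\Sigma_2-C\sqrt{D^z(\mu)\,\mu(\I_z)} .
\]
Use \eqref{e:src} and Young's inequality.
\end{proof}

\begin{corollary}\label{c:irr}
If an occupation measure is carried by $\OO_z$, then
\[
\mu(\I_z)\le Cn,\qquad\mu(X_z=0)\le Cn+Cn^\theta\,\PP(X_z(\eta_0)=0).
\]
\end{corollary}

\begin{proof}
The first bound follows from $\mu(L_nR_z)\ge-Cn$ and Lemmas \ref{l:glob} and \ref{l:front}.

A visit to $\{X_z=0\}$ lasts at most $Cn^\theta$ on average, because an injection, a jump across $\{1,2\}$ and a second injection create a pair. After time zero, a visit starts from $\I_z$, by a flip at $1$ or by a jump across $\{1,2\}$. The expected numbers of these two kinds of visit are at most $Cn^{1-\theta}$ and $Cn$. In the second case the reverse jump has rate at least $\alpha$, so a flip precedes it with probability at most $Cn^{-\theta}$. Such a visit therefore has bounded mean duration.
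\end{proof}

We also need a weighted form of Lemma \ref{l:front}. Let $0\le\psi\le1$ and $W\ge0$ be such that $W\psi(R_z)$ vanishes off $\OO_z$. Suppose that $W$ is unchanged by the jumps near $X_z$ for which $\psi(R_z)\ne0$ at one end. Let $D^z_W$ be the part of $D$ coming from these jumps, weighted by $W$. Applying the lemma to $W\psi(R_z)^2\mu$ gives
\begin{equation}\label{e:W}
\mu\big(W\psi(R_z)^2(L_nR_z+c\one_{\I_z})\big)\le CD_W^z(\mu)+C\mu\Big(W\sup_{|y-R_z|\le C}|\psi(y)-\psi(R_z)|^2\Big).
\end{equation}

Let $\omega_z$ be the indicator that $z$ is occupied and its block is dense and blocked. For $r\ge8\ell$, put $\psi(y)=\one_{\{y\ge\ell\}}(1-y/r)_+$ and $Q_r(y)=\int_0^y\psi^2$.

\begin{lemma}\label{l:tan}
For $z\in[4r,n-4r]$, let $0\le W_z\le O(1)\,\omega_z$. Suppose that $W_z$ is unchanged by jumps near $X_z$ when $R_z\ge3\ell/4$, and that the sum of the $W_z$ over any interval of length $r$ is at most $2r$. Then every occupation measure satisfies
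\[
\frac cr\sum_z\mu(W_z;\ell\le R_z\le r/2)+\sum_z\mu\big(W_zL_nQ_r(R_z)\big)\le Cnr+\frac{Cn^3}{r^2}+O(n\ell^4).
\]
\end{lemma}

\begin{proof}
On $\OO_z$, Taylor's formula gives
\[
L_nQ_r(R_z)\le\psi(R_z)^2L_nR_z-\frac{\Gamma_z}{2r}\one\{\ell\le R_z\le r/2\}+\frac C{r^2}+C\one\{|R_z-\ell|\le C\}.
\]
Multiply by $W_z$, use \eqref{e:W} and sum over $z$. Note that $R_z\le r$ implies $X_z>0$. The first term in the statement comes from $\Gamma_z\ge c$ on regular configurations, and from $c\one_{\I_z}$ on irregular ones.

A given jump appears in $D^z_{W_z}$ only if it is within distance $4r$ of $z$. So these forms add up to at most $CrD(\mu)$. If $W_z>0$ and $|R_z-\ell|\le C$, then $z$ is exceptional, and Lemma \ref{l:basic}(c) applies. The remaining errors are at most $Cn|\mu|/r^2$.
\end{proof}

\subsection{Replacement lemma at the bulk}

\begin{lemma}\label{l:repl}
Divide $\Sigma_n$ into cells $\Lambda$ of length $\ve n$. For any sequence of occupation measures,
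\[
\lim_{\ve\to0}\limsup_{n\to\infty}\frac\ve{n^2}\sum_\Lambda\mu\big(|a_\Lambda-\bar\eta_\Lambda^2|;\,P_\Lambda\ge1\big)=0 .
\]
\end{lemma}

\begin{proof}
Discard the cells within distance $40\ve n$ of the ends. For $8\ell\le r\le8\ve n$, let
\[
\mathcal G=r^{-1}\sum_z\omega_zQ_r(R_z)Q_r(\bar R_z)\in[0,nr].
\]
A jump that changes a summand leaves $\omega_z$ unchanged and changes only one of $R_z$, $\bar R_z$. Apply Lemma \ref{l:tan} with $W_z=\omega_zQ_r(\bar R_z)/r$, and add the mirror inequality. Since $\mu(L_n\mathcal G)\ge-nr$, we obtain
\[
\sum_z\mu\big(\omega_z;\,r/4\le R_z\wedge\bar R_z\le r/2\big)\le C(nr^2+n^3/r+rn\ell^4).
\]
Summing over dyadic $r$ gives
\begin{equation}\label{e:stretch}
\sum_z\mu\big(\omega_z;\,2\ell\le R_z\wedge\bar R_z\le2\ve n\big)\le C\ve^2n^3+o(n^3).
\end{equation}

Fix $b>0$, and let $\Lambda$ contain a pair. Then $R_z\wedge\bar R_z\le2\ve n$ on $\Lambda$. At most $Cb|\Lambda|$ of its particles have a block of density below $b$. Each other particle is counted in \eqref{e:stretch}, or is exceptional, or has at least $b^2\ell/8$ patterns $11$ in its block. Therefore
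\[
\bar\eta_\Lambda\le Cb+Cb^{-2}a_\Lambda+\mathcal E_\Lambda,\qquad\text{where}\quad\mathcal E_\Lambda\ge0,\quad\frac\ve{n^2}\sum_\Lambda\mu(\mathcal E_\Lambda)\le C\ve^2+o(1).
\]
The event $\{a_\Lambda<b^3\}$ thus contributes at most $Cb$ to the limit. By Lemma \ref{l:basic}(b), its complement contributes nothing. Let $b\to0$.
\end{proof}

\subsection{Fixing the profile at the boundary}

\begin{lemma}\label{l:bd}
Let $\Lambda=[3,\ve n]$ and $\Lambda'=[1,\ve n]$. Uniformly over occupation measures,
\begin{align}
\mu\big((a_\Lambda-\alpha^2)^2\big)&\le Cn\sqrt{D^\partial_{\Lambda'}(\mu)}+C\sqrt\ve\,n^2+o(n^2),\label{e:b1}\\
\big|\mu\big(a_\Lambda(\eta(1)-\bar\eta_\Lambda)\big)\big|&\le C\sqrt\ve\,n^2+o(n^2).\label{e:b2}
\end{align}
\end{lemma}

\begin{proof}
Write one factor $a_\Lambda$ as an average over inserted pairs. For \eqref{e:b2}, exchange the first letter with a uniformly chosen one and use \eqref{e:M1}.

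For \eqref{e:b1}, move the inserted pair to the sites $1,2$. At the same cost, this replaces the left side by $\mu\big((a_\Lambda-\alpha^2)(\eta(1)\eta(2)-\alpha^2)\big)$. Now write
\[
\eta(1)\eta(2)-\alpha^2=(\eta(1)-\alpha)(\eta(2)+\alpha)+\alpha(\eta(2)-\eta(1)).
\]
The flip at $1$ bounds the first contribution by $C(|\mu|D^\partial_{\Lambda'})^{1/2}$. The jump across $\{1,2\}$ has rate at least $\alpha$, and bounds the second by $C(|\mu|D)^{1/2}$.
\end{proof}

\begin{proposition}\label{p:bc}
In the setting of Proposition \ref{p:bulk}, for almost every $t$, we have $v_t(0)=\alpha$ if $\theta<1$, and $e_0(t)=v_t(0)$ if $\theta=1$. The analogous statements hold at $1$.
\end{proposition}

\begin{proof}
We use Propositions \ref{p:bulk} and \ref{p:H1} to let $n\to\infty$ and then $\ve\to0$. For $\theta<1$, the claim follows from \eqref{e:b1} and Lemma \ref{l:glob}.

Let $\theta=1$ and $V=a_\Lambda(\eta(1)-\bar\eta_\Lambda)$. Since \eqref{e:b2} holds for every initial law, the Markov property gives $\E(\int_0^tV(\eta_{sn^2})ds)^2\le C\sqrt\ve+o(1)$. Hence $v_t(0)^2(e_0(t)-v_t(0))=0$. It remains to prove that $v_t(0)>0$ for almost every $t$.

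Near $0$, the function $v=\rho$ solves the PME. Suppose that $v_{t_1}\in H^1$ and $v_{t_1}(0)>0$. Then $v_{t_1}\ge b$ on $[0,b]$ for some small $b>0$. The function $b\,e^{-\pi^2(t-t_1)/b^2}\sqrt{\sin(\pi u/b)}$ is a subsolution on this interval, with zero boundary values. Bounded very weak sub- and supersolutions of the Dirichlet problem with ordered data are ordered \cite[Chapter 6]{Va}. So $\liminf_{u\to0}v_t(u)^2/u>0$ for almost every $t>t_1$.

On the other hand, $v_t(0)=0$ implies $v_t(u)^2\le u\int_0^u(\partial_uv_t)^2=o(u)$. Therefore $\{t:v_t(0)=0\}$ is, up to a null set, an interval $[0,t_0]$. The same inequality gives $w(t_0,u)=o(u)$. By \eqref{e:w}, $w(t_0,u)\le u^2/2$.

Let $\tau$ be the time at which $\int_0^tP_{[1,4\ve n]}(\eta_s)ds$ reaches $30\ve^3n^3$, truncated at $Tn^2$. Since $2\int_0^{4\ve}w(t_0,u)du<30\ve^3$, we have $\liminf\E\tau/n^2\ge\E t_0$. Lemma \ref{l:loc} with $k=\ve n$ and $\delta=\ve$ gives $D^\partial_{\Lambda'}(\mu)\le C\ve\log^2(1/\ve)n^2$. Also $\mu(a_\Lambda)\le C\ve^2n^2$. Now \eqref{e:b1} yields $\alpha^4\E t_0\le C\sqrt\ve\log(1/\ve)$. Hence $t_0=0$.
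\end{proof}

\section{Waking an island}\label{s:wake}

From Section \ref{s:char}, this section uses only Lemma \ref{l:supp}.

\begin{proposition}\label{p:wake}
Start from deterministic configurations associated with $g$. Let $K$ be an awake island and $J\subset K$ an interval of positive length.
\begin{enumerate}
\item[(a)] The first time at which $nJ$ contains a pair is $o(n^2)$ in probability.
\item[(b)] The total time in $[0,Tn^2]$ during which $nJ$ contains no pair is $o(n^2)$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $J$ is compact in the interior of $K$. Let $u_0$ be its midpoint, $z=u_0n$, and $l=\min K$.

Suppose that (a) fails. Let $\tau$ be the time in (a), truncated at $Tn^2$, and let $\mu$ be its occupation measure. Along a subsequence, $\liminf\E\tau/n^2>0$, however small $T$ is. By symmetry, we may assume that the pair or the endpoint that makes $K$ awake is on the left of $J$. By Corollary \ref{c:irr}, the configuration is regular before $\tau$, except during an expected time $o(n^2)$.

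\smallskip
\emph{Step 1: the leading pair spends no time inside the island.}
Tile $[(l+30\ve)n,z]$ from the right by cells of length $\ve n$. By Lemma \ref{l:supp}(a), there is $\delta>0$ such that, with probability tending to one, each cell always holds at least $\delta n$ particles. For $y$ in a cell, put
\[
W_y=\frac\ve\delta\,\omega_y\,\one\{X_z\le y\}\,\one\{y\text{ is among the last }\delta n\text{ particles of its cell}\}.
\]
The last indicator depends only on the configuration from $y$ rightwards, so these weights satisfy Lemma \ref{l:tan} with $r=6\ve n$. The function $\mathcal G=\sum_yW_yQ_r(R_y)$ lies in $[0,Cnr]$, and before $\tau$ we have $L_n\mathcal G=\sum_yW_yL_nQ_r(R_y)$. Hence
\[
\sum_y\mu(W_y;\ell\le R_y\le r/2)\le C\ve^2n^3+o(n^3).
\]
If $X_z\ge(l+31\ve)n$, a whole cell lies in $(X_z,X_z+2\ve n]$. Only $o(n)$ particles have a block that is not dense, so this cell contributes $\ve n-o(n)$ to the integrand. Thus $\mu(X_z\ge(l+31\ve)n)\le C\ve n^2+o(n^2)$. By monotonicity in $\ve$,
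\begin{equation}\label{e:in}
\mu(X_z\ge(l+\ve)n)=o(n^2)\qquad\text{for every }\ve>0 .
\end{equation}

\emph{Step 2: the profile does not move.}
By \eqref{e:in}, $g\le1/3$ on $[l,u_0]$, and $w$ vanishes on $[l,u_0]$ up to the limit of $\tau/n^2$. If $l=0$, put $b=0$. Otherwise choose $b>0$ with $[l-6b,l)$ in a gap, and take $12T<b^2$. By Lemma \ref{l:supp}, $w$ vanishes at $l-5b$. By convexity it then vanishes on $[l-5b,u_0]$.

So the empirical measure on this interval stays within $o(1)$ of $g$ until $\tau$, with probability tending to one. We also stop when this fails, which changes $\E\tau$ by $o(n^2)$. Then $\mu(P_{[(l-5b)n,z]})=o(n^3)$, and, whenever $X_z\ge(l-5b)n$,
\[
R_z/n=\sigma(X_z/n)+o(1),\qquad\sigma(u)=\int_u^{u_0}(1-2g),\qquad-1\le\sigma'\le-\tfrac13 .
\]
Put $Z=R_z/n-\sigma(l)$. Positive values of $Z$ mean that the leading pair is in the gap.

\smallskip
\emph{Step 3: the pair does not escape.}
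Let $l>0$ and $0<b'\le b$. Initially $Z\le o(1)$. We claim that the probability $q_n$ that $Z$ reaches $b'$ before $\tau$ tends to zero.

Stop the process if that happens. An \emph{excursion} starts when $Z\ge-\ve$, and ends when $Z\le-2\ve$ or the process is stopped. Let $\mathcal N$ be the number of excursions. For dyadic $\ve$, put
\[
\gamma_\ve=\lim_nn^{-1}\mu(\I_z;\,-2\ve<Z<-\ve).
\]
Then $\sum_\ve\gamma_\ve<\infty$ by Corollary \ref{c:irr}. Take a smooth function $Q$ that increases by $\ve/2$ inside $(-2\ve,-\ve)$, with $0\le Q'\le1$, and is constant on both sides. By \eqref{e:harm} and \eqref{e:in}, $\mu(|L_nQ(Z)|)\le C\gamma_\ve+o(1)$. Dynkin's formula on the excursions gives
\begin{equation}\label{e:num}
\ve\,\E\mathcal N\le C(\ve+\gamma_\ve)+o(1).
\end{equation}

During an excursion, $X_z\le(l+7\ve)n$. So $R_z$ has the same increments as $R_{z'}$, where $z'=(l+8\ve)n$. The function $R_{z'}$ and its drift depend only on the sites of $\Lambda=[(l-2b)n,(l+9\ve)n]$.

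Let $\mu_i$ be the occupation measure of the $i$-th excursion. Apply Lemma \ref{l:loc}, conditionally on the start of that excursion, with $k=\ve n$ and $\lambda=\delta=\ve$. There are at most $C\ve n$ particles in $\Lambda_k$, so $H\le C\ve n\log(1/\ve)$. By Step 2,
\[
n^{-1}\sum_iD_\Lambda(\mu_i)\le C\ve\log(1/\ve)\,\E\mathcal N+C\ve\log^2(1/\ve)+o(1).
\]
By Lemma \ref{l:front}, applied to the marginals on $\Lambda$, a constant times the left side bounds the expected sum of the increments of $Z$ over the excursions. That expected sum is at least $b'q_n-3\ve\E\mathcal N-o(1)$. Together with \eqref{e:num}, this gives
\[
b'\limsup_nq_n\le C\gamma_\ve\log(1/\ve)+C\ve\log^2(1/\ve).
\]
Summability implies $\liminf_ii\gamma_{2^{-i}}=0$, and the claim follows.

\smallskip
\emph{Step 4: the pair cannot stay at the edge.}
By the previous steps, $\mu(|Z|>\ve)=o(n^2)$ for every $\ve>0$, whether or not $l=0$. Choose a convex $Q$ with $|Q'|\le1$ and $Q''\ge1/(3\ve)$ on $[-2\ve,2\ve]$. By \eqref{e:harm},
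\[
C\ge\mu(L_nQ(Z))\ge\frac c{\ve n^2}\,\mu(\text{regular},\,|Z|\le\ve)-\frac Cn\,\mu(\I_z).
\]
Hence $\E\tau\le C\ve n^2+o(n^2)$ for every $\ve$. This contradiction proves (a).

\smallskip
For (b), fix $b<|J|/14$, and let $J'$ be the interval of length $b$ centered at $u_0$. Let $Q$ increase from $0$ at $b$ to $1$ at $2b$, be constant elsewhere, and have $\sqrt{Q'}$ smooth. Put $V=Q(R_z/n)Q(\bar R_z/n)$. Then $V=0$ if $nJ'$ contains a pair, and $V=1$ if $nJ$ contains none.

Let $\mu$ now be the occupation measure of $[0,Tn^2]$. Apply \eqref{e:W} with $W=Q(\bar R_z/n)$ and $\psi^2$ proportional to $Q'(\cdot/n)$, and add the mirror inequality. Since $\mu(L_nV)\ge-1$ and the second order terms are $O(n^{-2})$, we get
\[
n^{-1}\mu\big(Q(\bar R_z/n)\,Q'(R_z/n);\,\I_z\big)\le C,
\]
and the same bound for the mirror term. By \eqref{e:harm}, $\mu(|L_nV|)\le C$. So the expected number of passages of $V$ from $0$ to $1$ is bounded.

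When $nJ$ loses its last pair, there is still a pair at bounded distance from it. By (a) and the strong Markov property, a pair is back in $nJ'$ after a time $o(n^2)$. The number of these cycles is tight, which proves (b).
\end{proof}

\section{Energy estimates}\label{s:en}

\begin{proposition}\label{p:H1}
Every limit point satisfies $\E\int_0^T\|\partial_uv_t\|_{L^2}^2\,dt<\infty$.
\end{proposition}

\begin{proof}
For $G_1,\dots,G_k\in C_c^\infty(0,1)$, put $V_i=n^{-1}\sum_x\eta(x)\eta(x+1)(G_i'-G_i^2)(x/n)$. Choose Lipschitz functions $q_i\ge0$ of $(V_1,\dots,V_k)$ with $\sum q_i=1$ and $\sum q_iV_i\ge\max V_i-1$.

Moving an inserted pair changes each $V_i$ by $O(1/n)$. Up to this error, $q_i$ is a function of the word $\xi$ alone. For each $\xi$, sum by parts in $x$ and use Young's inequality. With \eqref{e:M0}, this gives
\[
\mu\Big(\sum_iq_iV_i\Big)\le n\sum_x\|F_{x+1}-F_x\|^2+o(n^2)\le Cn^2+o(n^2),
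\]
where $C$ does not depend on the $G_i$. By convexity and monotone convergence, $\E\int_0^T\sup_G\<v_t^2,G'-G^2\>\,dt<\infty$. The supremum is the variational formula for $\|\partial_uv_t\|_{L^2}^2$.
\end{proof}

The next estimate shows that a macroscopically empty region is almost empty microscopically.

\begin{proposition}\label{p:vac}
Let $J\subset(0,1)$ be a compact interval with $nJ$ initially empty, and let $J'$ be a compact interval in its interior. Let $\tau_\delta$ be the first time at which $N_{nJ}>\delta n$, truncated at $Tn^2$. There are stopping times $\tau\le\tau_\delta$ such that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP(\tau<\tau_\delta)=0,
\]
with the following property. The expected time before $\tau$ during which some site of $nJ'$ belongs to a pair and has at least three particles within distance $20$ is $o(n^2)$. With four particles, it is $o(n)$.
\end{proposition}

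\begin{proof}
\emph{Step 1: counting pairs.}
Let $\mu$ be carried by $\{N_\Lambda\le N\}$, and let $B\subset\Lambda$ be an interval of length $k$. Apply \eqref{e:M2} in $B$ with $x'=x$, and average over $z$. This gives
\[
\sum_y\|\xi(y)\xi(y+1)F_x\|^2\le CN^2k^{-1}\|F_x\|^2+CNkD_B(\mu).
\]
Removing a pattern $11$ destroys at most three such patterns. Summing over $x$, we find
\[
\mu(A_B(A_B-3))\le CN^2k^{-1}\mu(A_B)+CNk^2D_B(\mu).
\]
Since $\mu(A_B)^2\le|\mu|\mu(A_B^2)$, and one jump turns $101$ into $110$,
\begin{equation}\label{e:pairs}
\mu(P_B)\le C(1+N^2/k)|\mu|+Ck\sqrt{N|\mu|D_B(\mu)} .
\end{equation}

\emph{Step 2: iteration.}
Let $N_0=\delta n$ and $J_0=J$. As long as $N_i>n^{1/10}$, put
\[
G_i=\min(N_i,n/N_i),\qquad b_i=G_i^{-1/84},\qquad N_{i+1}=N_iG_i^{-1/14}.
\]
Obtain $J_{i+1}$ by removing a length $4b_i$ from each end of $J_i$. While $N_i\ge\sqrt n$, the ratio $n/N_i$ grows doubly exponentially. After that, the number of steps is bounded. So $\sum b_i\le C\delta^{1/84}+o(1)$, and for small $\delta$ all the $J_i$ contain a fixed neighborhood of $J'$.

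Let $\tau_0=\tau_\delta$, and let $\tau_{i+1}$ be the minimum of $\tau_i$ and the first time at which $N_{nJ_{i+1}}>N_{i+1}$. Let $\mu$ be the occupation measure of $\tau_i$, and drop the index $i$ from $N$, $G$ and $b$. Let $\Lambda$ be $nJ_i$ with $bn$ sites removed at each end. Lemma \ref{l:loc}, with $k=bn/4$ and with both of its parameters $\lambda,\delta$ equal to $N/n$, gives
\begin{equation}\label{e:Dvac}
D_\Lambda(\mu)\le CNb^{-2}\log^2(n/N).
\end{equation}
Cover $\Lambda$ by $O(G^{1/3})$ intervals of length $nG^{-1/3}$ with bounded overlap, and add the bounds \eqref{e:pairs}. Since $\log(n/N)\le10\log G$,
\[
n^{-2}\mu(P_\Lambda)\le C\big(G^{1/3}+G^{2/3}N^2/n+Nb^{-1}G^{-1/6}\log G\big)\le CNb^{-1}G^{-1/7}.
\]
Take a cutoff $\phi\ge0$, equal to one on $J_{i+1}$, supported within distance $b$ of it, and with $|\phi''|\le Cb^{-2}$. Apply Dynkin's formula and \eqref{e:grad} to $\sum_x\phi(x/n)\eta(x)$, which is initially zero. We obtain
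\[
\PP(\tau_{i+1}<\tau_i)\le Cb^{-3}NG^{-1/7}/N_{i+1}=CG^{-1/28}\le Cb .
\]
Let $\tau$ be the last of the $\tau_i$. Then $\PP(\tau<\tau_\delta)\le C\sum b_i$. Before $\tau$, a neighborhood of $nJ'$ holds at most $N=n^{1/10}$ particles. As in \eqref{e:Dvac}, the occupation measure of $\tau$ satisfies $D_\Lambda(\mu)\le n^{1/5}$ on a smaller macroscopic neighborhood $\Lambda$ of $nJ'$.

\smallskip
\emph{Step 3: collisions.}
Let $\mathcal T_3$ and $\mathcal T_4$ count the patterns $111$ and $1111$ in $\Lambda$, and let $k=n^{2/3}$. View $111$ as an inserted pair at $y+1$ followed by the letter $\xi(y+1)=1$. Move the pair to a uniformly chosen position within distance $k$. By \eqref{e:M2},
\[
\mu(\mathcal T_3)\le CN^2k^{-1}|\mu|+CNkD_\Lambda(\mu)\le Cn^{23/15}.
\]
View $1111$ as an inserted pair at $y$ followed by $\xi(y)=\xi(y+1)=1$. Exchange $\xi(y)$ with a uniformly chosen letter within distance $k$. By \eqref{e:M2} again,
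\[
\mu(\mathcal T_4)\le CNk^{-1}\mu(\mathcal T_3)+CNkD_\Lambda(\mu)\le Cn^{29/30}.
\]
A bounded number of jumps turns the configurations in the statement into configurations with a pattern $111$, respectively $1111$. Their measures are therefore at most $C\mu(\mathcal T_3)+CD_\Lambda(\mu)$ and $C\mu(\mathcal T_4)+CD_\Lambda(\mu)$.
\end{proof}

\section{Uniqueness of the limit law}\label{s:uniq}

\begin{proof}[Proof of Theorem \ref{t:rand}]
By Section \ref{s:char}, every limit point satisfies \eqref{e:dec} and rule (1). It remains to verify rules (2) and (3).

Fix a sleeping island $K_j$, and let $z=l_jn$. On the time interval $[T^n_{j-1}\wedge T_j^n,T_j^n]$, consider
\[
Y^n_t=l_j-R_z(\eta_{tn^2})/n,\qquad dY^n=dM^n+dV^n .
\]
Here $M^n$ is the Dynkin martingale, and both $M^n$ and $V^n$ are kept constant outside the interval. By \eqref{e:harm} and Corollary \ref{c:irr}, $V^n$ has bounded expected total variation. The martingale has jumps $O(1/n)$ and bracket $\Gamma_z\,dt$, and the configuration is regular outside a set of times of vanishing measure.

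Take limits jointly for both sides of all the sleeping islands. We obtain $dY=dM+dV$, where $V$ has finite variation and $M$ is a continuous martingale in the joint filtration. On $[T_{j-1},T_j]$ we have $c\,dt\le d\<M\>\le C\,dt$. We take $Y$ right-continuous, so that $Y^n_t\to Y_t$ for almost every $t$. We record three facts.

\begin{itemize}
\item[(i)] $Y\ge\zeta$. This follows from the last assertion of Proposition \ref{p:bulk} and from \eqref{e:R}. Moreover, \eqref{e:R} shows that $Y^n\vee\zeta=(X_z/n)\vee\zeta+o(1)$.
\item[(ii)] At its starting time, $Y^n\le r_{j-1}+o(1)$. Indeed, the gap is initially empty, and a pair can enter it only through one of the two adjacent islands.
\item[(iii)] Fix $t\le T_j$ and $\ve>0$. By Lemma \ref{l:supp}, a neighborhood of $[\zeta_t+\ve,l_j-\ve]$ carries no macroscopic mass until slightly after $t$. Apply Proposition \ref{p:vac} to intervals with rational endpoints. Up to that time, while $Y^n$ is in $[\zeta_t+\ve,l_j-\ve]$, the variation of $V^n$ tends to zero, and $\Gamma_z=1/2$ outside a set of times of vanishing measure.
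\end{itemize}

The martingales converge uniformly. So (iii) prevents $Y^n$ from crossing an interval above $\zeta$ in vanishing time. With (i) and (ii), it follows that $Y$ is continuous, that it starts from $r_{j-1}$, and that $Y^n\vee\zeta\to Y$ uniformly. Also, $dV$ is carried by $\{Y=\zeta\}$, and $d\<M\>=dt/2$ on $\{Y>\zeta\}$.

The process $Y-\zeta$ is a nonnegative continuous semimartingale. The occupation times formula \cite[Chapter VI]{RY} gives $\int\one\{Y=\zeta\}\,d\<M\>=0$. Thus $\{Y=\zeta\}$ has Lebesgue measure zero, and $d\<M\>=dt/2$ on all of $[T_{j-1},T_j]$. If $\mathcal L$ is the local time of $Y-\zeta$ at zero, Tanaka's formula gives
\[
dV=\one\{Y=\zeta\}\,d\zeta+\tfrac12\,d\mathcal L\ge0 .
\]
Skorokhod's reflection lemma now gives \eqref{e:scout}, with $B_s=M_{T_{j-1}+s}$.

Two scouts that exist at the same time lie in different gaps. Hence their martingales have zero cross variation. By Knight's theorem \cite[Chapter V]{RY}, continuous martingales with zero cross variations are time changes of independent Brownian motions, on an enlarged space. This proves rule (2).

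Before $T_j$, the scouts stay away from $K_j$, by the definition of $T_j$. If $T_j<T$, the pair that approaches $K_j$ at time $T_j^n$ has crossed an adjacent gap from an island that woke earlier. By the uniform convergence above, the corresponding scout reaches $K_j$ at time $T_j$. This proves rule (3). So all limit points have the same law.

Finally, suppose that some island is asleep, and let $K_j$ be the leftmost one. Then $T_j>0$ almost surely. Since $Y_t\ge r_{j-1}+B_t$, we also have $\PP(T_j<t)>0$ for every $t>0$. Before $T_j$, the profile equals $g$ near $K_j$. It cannot remain so afterwards: a stationary solution has an affine square, and so cannot vanish on both sides of $K_j$. Hence the limit is not deterministic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
If $\operatorname{ess\,sup}_{K_j}g>1/3$, some subinterval of $K_j$ has mean density above $1/3$. It contains a pair with probability tending to one, so $K_j$ is awake. If this holds for all $0<j<p$, Theorem \ref{t:det} applies.

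Conversely, suppose that $g\le1/3$ on some $K_j$ with $0<j<p$. Put a particle at each site $x$ at which $\lfloor n\int_0^{x/n}g\rfloor$ increases, and add one pair on each other island. These configurations are associated with $g$ and satisfy the hypotheses of Theorem \ref{t:rand}, with $K_j$ asleep. The limit is therefore random.
\end{proof}

\end{document}
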